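# Non-properness of wrapped Fukaya categories from the Cardy relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganatra proved that the wrapped Fukaya category of a non-degenerate Liouville manifold of positive dimension has no non-zero proper quotient, and that an open Lagrangian has no non-zero proper summand. We deduce his theorem, at full strength, from Abouzaid's Cardy relation and two short algebraic lemmas. The proof uses no homological smoothness, no Calabi–Yau structure and no closed-string copairing.

## 1. Introduction

Let $X$ be a Liouville manifold and $\mathcal W$ its wrapped Fukaya category over a field $k$. Its objects are exact Lagrangians that are cylindrical at infinity, and each is the direct sum of its components. A Lagrangian is *open* if it has no compact component.

We call $X$ *non-degenerate* if, for some finite full subcategory $\mathcal A\subset\mathcal W$ of connected Lagrangians, the open-closed map $\mathcal{OC}:HH_*(\mathcal A)\to SH^*(X)$ hits the unit. Weinstein manifolds are non-degenerate by [CDGG, GPS, G1, Gao]. As in [G3], this fact is quoted only to include them as a special case.

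Write $\mathcal C(x,y)$ for the complex of morphisms from $x$ to $y$ in a category $\mathcal C$. An object $P$ is *left proper* if every $\mathcal C(P,x)$ has finite-dimensional total cohomology, and *right proper* if every $\mathcal C(x,P)$ does. The category is *proper* if all its objects are.

A functor $f:\mathcal C\to\mathcal D$ is a *homological epimorphism* if the composition map $\mathcal D\otimes_{\mathcal C}\mathcal D\to\mathcal D$ is a quasi-isomorphism. Quotient functors are examples [E, §3]. So are inclusions of split-generating subcategories, such as $\mathcal C\to\operatorname{Perf}\mathcal C$.

**Theorem** (Ganatra [G3]). *Let $X$ be a non-degenerate Liouville manifold of positive dimension, and let $f:\mathcal W\to\mathcal D$ be a homological epimorphism.*

*(a) If $L$ is open and $P\in\mathcal D$ is a left or right proper retract of $fL$, then $P=0$.*

*(b) If $\mathcal D$ is proper, then $\mathcal D=0$.*

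This contains all four parts of the Main Theorem of [G3]. Part (1′) is (b). Parts (1) and (2) follow from (b) and (a) with $f=\mathrm{id}$. Part (2′) is (a) for $\mathcal W\to\operatorname{Perf}\mathcal W$.

### Previous proofs

Ganatra's idea is that properness makes certain copairings non-degenerate, whereas an argument of Ritter [R] shows that their contractions are nilpotent. The first half of his proof uses:

1. the duality theory of [G1]: $\mathcal W$ is smooth, the open-closed and closed-open maps are isomorphisms, and there is a geometric Calabi–Yau structure;
2. a theorem of Rezchikov, cited there as in preparation, identifying the algebraic and geometric closed-string copairings;
3. Shklyarov's non-degeneracy theorem for smooth proper categories [S];
4. the Brav–Dyckerhoff theorem on proper objects [BD], with a chain-level comparison of their pairing and the copairing;
5. the descent of smoothness, Calabi–Yau structures and Hochschild cohomology along homological epimorphisms.

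Ganatra, Gao and Venkatesh [GGV, Corollary 6.7] reprove part (1) using Rabinowitz Fukaya categories. Their proof also rests on items 1 and 2. I know of no other proof.

### What is new

The proof below uses none of items 1–5. It has two new steps.

* Lemma 1 shows that the projector onto a proper summand is a contraction of the copairing. It needs only a bimodule map and one Hochschild class. These are supplied by Abouzaid's original Cardy relation [A], which predates [G1] and holds on every Liouville manifold.
* An orthogonality argument deduces (b) from (a) and Lemma 1, with no hypothesis on the generators.

We keep Ganatra's idea of playing properness against nilpotence. We also use his remark that compact Lagrangians alone cannot satisfy Abouzaid's criterion. He notes that this remark reduces (1) to (2), and that a similar reduction of (1′) is possible under further hypotheses on the generators. No result of [G3] is assumed.

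**Conventions.** Categories are cohomologically unital $A_\infty$ categories, which may be replaced by dg models in §2. Tensor products over categories are derived. Maps of modules and bimodules are homogeneous morphisms, of any degree, in the derived category. Gradings may be by $\mathbb Z$ or $\mathbb Z/2$ and play no role. We suppress Koszul signs, which can be absorbed into the functionals below.

## 2. Two algebraic lemmas

A *coproduct at an object $L$* of $\mathcal C$ is any map of bimodules
$$\delta:\mathcal C\longrightarrow \mathcal C(L,-)\otimes_k\mathcal C(-,L).$$
On cohomology it gives maps $H^*\mathcal C(x,y)\to H^*\mathcal C(L,y)\otimes H^*\mathcal C(x,L)$. For $a\in H^*\mathcal C(x,y)$ we have
$$a\cdot\delta(1_x)=\delta(a)=\delta(1_y)\cdot a, \tag{2.1}$$
where $a\cdot(u\otimes v)=au\otimes v$ and $(u\otimes v)\cdot a=u\otimes va$.

For any object $P$ and right module $U$, the Yoneda lemma gives an isomorphism
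$$HH_*\big(\mathcal C,\ \mathcal C(P,-)\otimes_k U\big)=H^*\big(U\otimes_{\mathcal C}\mathcal C(P,-)\big)\cong H^*U(P), \tag{2.2}$$
natural in $P$ and $U$. Write $\operatorname{End}(L)=H^*\mathcal C(L,L)$. A coproduct determines a *copairing* $c$ and, through (2.2), a *Cardy map* $\kappa$:
$$c=\delta(1_L)\in\operatorname{End}(L)\otimes\operatorname{End}(L),\qquad \kappa=HH_*(\delta):HH_*(\mathcal C)\to\operatorname{End}(L).$$

**Lemma 1.** *Suppose that $1_L$ lies in the image of $\kappa$. Let $i:P\to L$ and $p:L\to P$ be cohomological morphisms with $pi=1_P$. If $P$ is left proper, then*
$$ip=(\varphi\otimes1)(c)$$
*for some linear functional $\varphi$ on $\operatorname{End}(L)$. If $P$ is right proper, then $ip=(1\otimes\varphi)(c)$ for some $\varphi$.*

*Proof.* The two statements are exchanged by passing to $\mathcal C^{op}$, so let $P$ be left proper. Put $M=\mathcal C(P,-)$ and $N=\mathcal C(-,L)$. The linear dual $M^\vee$ is a right module. Composing $\delta$ with $u\mapsto ui$ in the first factor gives a map
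$$\delta':\mathcal C\to M\otimes_kN.$$

For every right module $U$, the evaluation map $M\otimes_kU\to\operatorname{Hom}_k(M^\vee,U)$ is a quasi-isomorphism of bimodules, because each $H^*M(x)$ is finite-dimensional. Hence, naturally in $U$,
$$\operatorname{Hom}_{\mathcal C\text{-}\mathcal C}(\mathcal C,\,M\otimes_kU)\ \cong\ \operatorname{Hom}_{\mathcal C\text{-}\mathcal C}\big(\mathcal C,\operatorname{Hom}_k(M^\vee,U)\big)\ \cong\ \operatorname{Hom}_{\mathcal C}(M^\vee,U).$$
The second isomorphism is the tensor–Hom adjunction.

Let $\gamma:M^\vee\to N$ correspond to $\delta'$. On cohomology, its value at an object $x$ is
$$\gamma_x(\psi)=(\psi\otimes1)\,\delta'(1_x). \tag{2.3}$$
Let $\eta$ correspond to the identity of $M^\vee$. By naturality, $\delta'$ is the composite
$$\mathcal C\xrightarrow{\ \eta\ }M\otimes_kM^\vee\xrightarrow{\ 1\otimes\gamma\ }M\otimes_kN.$$

Apply $HH_*(\mathcal C,-)$ and use (2.2). This shows that the map $\tau\mapsto\kappa(\tau)\,i$ factors as
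$$HH_*(\mathcal C)\longrightarrow H^*M^\vee(P)\xrightarrow{\ \gamma_P\ }H^*\mathcal C(P,L).$$
Since $\kappa$ hits $1_L$, we get $i=\gamma_P(\psi)$ for some $\psi\in H^*M^\vee(P)=\operatorname{End}(P)^\vee$. As $\gamma$ is a map of right modules, $ip=\gamma_L(\psi\cdot p)$. By (2.3), this equals $(\varphi\otimes1)(c)$ with $\varphi(u)=\psi(pui)$. ∎

**Lemma 2.** *Let $f:\mathcal C\to\mathcal D$ be a homological epimorphism. A coproduct $\delta$ at $L$ induces a coproduct $\delta^f$ at $fL$ whose copairing and Cardy map satisfy*
$$c^f=(f\otimes f)(c),\qquad \kappa^f\circ f_*=f\circ\kappa .$$

*Proof.* Restriction of bimodules $f^*$ has the left adjoint $\mathcal D\otimes_{\mathcal C}(-)\otimes_{\mathcal C}\mathcal D$. The hypothesis therefore says that, for every $\mathcal D$-bimodule $B$, the map
$$\operatorname{Hom}_{\mathcal D\text{-}\mathcal D}(\mathcal D,B)\to\operatorname{Hom}_{\mathcal C\text{-}\mathcal C}(\mathcal C,f^*B),\qquad \beta\mapsto f^*\beta\circ f, \tag{2.4}$$
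is bijective. Take $B=\mathcal D(fL,-)\otimes_k\mathcal D(-,fL)$, and define $\delta^f$ by
$$f^*\delta^f\circ f=(f\otimes f)\circ\delta .$$
Evaluating at $1_L$ gives the first formula. Passing to Hochschild homology gives the second, because the isomorphism (2.2) is given by composition, which $f$ preserves. ∎

The characterization (2.4) also shows that homological epimorphisms are closed under composition.

## 3. The Floer-theoretic input

We use the model of [A], whose Hamiltonian $H$ equals $r^2$ at infinity. Here $r$ is the radial coordinate. We quote three standard facts, valid on every Liouville manifold.

**Fact 1: products** [R, §§5–6]. The group $HW^*(L,L)$ is a unital module over $SH^*(X)$, and the closed-open map is $x\mapsto x\cdot1_L$. There are ring homomorphisms
$$\iota:H^*(X)\to SH^*(X),\qquad \iota:H^*(L)\to HW^*(L,L).$$
The second is an isomorphism when $L$ is compact.

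For $Y=X$ or $Y=L$, put $J_Y=\iota(H^{>0}(Y))$, where the degree is that of ordinary cohomology. Every element of $J_Y$ is nilpotent.

**Fact 2: small Hamiltonians** ([F], [R]; see also [CHK, §§2–3]). Let $h$ be a generic Hamiltonian that is $C^2$-small on the Liouville domain and linear of small positive slope at infinity. For $Y=X$ or $Y=L$, the Floer cohomologies of $-h$ and $h$ are $H^*_c(Y)$ and $H^*(Y)$. Continuation from $-h$ to $h$ is the natural map between them, and continuation from $h$ to $H$ is $\iota$.

If $Y$ has no compact component, then $H^0_c(Y)=0$. In that case *the continuation map from $-h$ to $H$ has image in $J_Y$.*

**Fact 3: the Cardy relation** [A, Proposition 1.3]. Let $\mathcal A\subset\mathcal W$ be a finite full subcategory of connected Lagrangians, and let $L\in\mathcal A$. Counting discs with two outputs defines a coproduct $\Delta_L$ at the object $L$ of $\mathcal A$. After normalizing the overall sign of $\Delta_L$, its Cardy map is
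$$\kappa_L(\tau)=\mathcal{OC}(\tau)\cdot1_L. \tag{3.1}$$

Write $c_L=\Delta_L(1_L)$. Non-compactness enters the proof only through the next lemma. Both parts are known: (i) is the open-string form of Ritter's argument, as in [G3], and (ii) follows from the factorization through $H^*_c(X)$ in [G2, §§1 and 5]. We include proofs.

**Lemma 3.** *(i) If $L$ is connected and non-compact, then $c_L\in J_L\otimes J_L$.*

*(ii) If $\dim X>0$ and $\mathcal F\subset\mathcal A$ is a full subcategory of compact Lagrangians, then $\mathcal{OC}(HH_*(\mathcal F))\subset J_X$.*

*Proof.* In both cases we show that an output is obtained by continuation from $-h$, using the usual gluing and deformation invariance of Floer operations. At infinity, our Hamiltonian terms are sums of terms $g(r)\otimes\beta$, where $g$ is positive and increasing and $\beta$ is a one-form on the domain with $d\beta\le0$. The maximum principle holds for such data if each $\beta$ vanishes along the boundary components labelled by non-compact Lagrangians. These conditions are convex. We omit from the notation the perturbation making orbits non-degenerate, and the Liouville rescalings that identify the complexes of $wH$ and $H$ for $w>0$.

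(i) Glue the disc defining $1_L$ to the input of $\Delta_L$. This shows that $c_L$ counts discs with boundary on $L$, two outputs and no input. View the disc as $\mathbb R\times[0,1]$, with coordinates $(s,t)$ and with the second output at $s=-\infty$. The strip-like coordinates at the first output are then $(-s,1-t)$. So we may compute $c_L$ with the Hamiltonian term
$$\big(\chi_0(s)\,h+\chi_1(s)\,(H-h)\big)\otimes dt,$$
where $\chi_0,\chi_1$ are any non-increasing functions equal to $1$ for $s\ll0$ and to $-1$ for $s\gg0$.

Choose them with $\chi_0=-1$ and $\chi_1=0$ on an interval, and stretch that interval. The strip breaks along a chord of $-h$, and the piece containing the second output defines the continuation map from $-h$ to $H$. By Fact 2, $c_L\in HW^*(L,L)\otimes J_L$. Exchanging the roles of the outputs gives $c_L\in J_L\otimes HW^*(L,L)$. These two subspaces intersect in $J_L\otimes J_L$.

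(ii) The map $\mathcal{OC}$ counts discs with boundary inputs and one interior output. Its Hamiltonian term at infinity is $H\otimes\alpha$, where $d\alpha\le 0$ and $\alpha=w\,dt$ near the output. Choose a closed one-form $\theta$ on the punctured disc that equals $dt$ near the output and vanishes near the inputs. Such a form exists because we impose no condition along the rest of the boundary. The choices form a convex set, so they can be made consistently over the moduli spaces of discs, with $\theta=0$ on components that do not contain the output.

At infinity and near the punctures, use the Hamiltonian term
$$H\otimes(\alpha-w\theta)+h\otimes(-\theta).$$
It satisfies the maximum principle because $\theta$ is closed and all the Lagrangians are compact. The inputs are unchanged, and the output Hamiltonian is now $-h$. We obtain a map $HH_*(\mathcal F)\to HF^*(-h)$. Gluing on a continuation cylinder and interpolating to the original data shows that its composite with continuation to $H$ is $\mathcal{OC}$. Since $\dim X>0$, no component of $X$ is compact, and Fact 2 applies. ∎

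## 4. Proof of the theorem

Choose a finite full subcategory $\mathcal A\subset\mathcal W$ of connected Lagrangians and a class $\sigma\in HH_*(\mathcal A)$ with $\mathcal{OC}(\sigma)=1$. We may add finitely many connected objects to $\mathcal A$ as needed. By Abouzaid's criterion [A, Theorem 1.1], itself a consequence of (3.1), $\mathcal A$ split-generates $\mathcal W$. Hence the restriction $f:\mathcal A\to\mathcal D$ is a homological epimorphism.

By (3.1), $\kappa_Q(\sigma)=1_Q$ for every $Q\in\mathcal A$. Lemma 2 therefore gives:

> $(*)$ For each $Q\in\mathcal A$ there is a coproduct at $fQ$ whose copairing is $(f\otimes f)(c_Q)$ and whose Cardy map sends $f_*\sigma$ to $1_{fQ}$.

### Proof of (a)

Include the components $L_1,\dots,L_m$ of $L$ in $\mathcal A$. Since $fL=\bigoplus_j fL_j$, the sum of the coproducts $(*)$ at the $fL_j$ is a coproduct at $fL$. Its Cardy map sends $f_*\sigma$ to $\sum_j1_{fL_j}=1_{fL}$. By Lemma 3(i), its copairing lies in $J\otimes J$, where
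$$J=\bigoplus_jf(J_{L_j})\subset\operatorname{End}(fL).$$
The elements of $J$ are block diagonal with nilpotent blocks, so they are nilpotent.

By Lemma 1, the idempotent of $fL$ that projects onto $P$ lies in $J$. A nilpotent idempotent is zero, so $P=0$. ∎

### Proof of (b)

Divide the objects of $\mathcal A$ into two full subcategories,
$$\mathcal F=\{Q: fQ\ne0\},\qquad\mathcal Z=\{K:fK=0\}.$$
Since $\mathcal D$ is proper, (a) shows that every object of $\mathcal F$ is compact. It suffices to prove that $\mathcal F$ is empty, for then $\mathcal D\simeq\mathcal D\otimes_{\mathcal A}\mathcal D\simeq0$.

**Step 1: $HW^*(K,Q)=0$ for all $K\in\mathcal Z$ and $Q\in\mathcal F$.**

Apply Lemma 1 to the coproduct $(*)$, with $P=fQ$. It gives a functional $\varphi$ on $\operatorname{End}(fQ)$ such that the element
$$q=\big((\varphi\circ f)\otimes1\big)(c_Q)\in HW^*(Q,Q)$$
satisfies $f(q)=1_{fQ}\neq0$. In particular, $q$ is not nilpotent. As $Q$ is compact and connected, every element of $HW^*(Q,Q)\cong H^*(Q)$ is nilpotent or invertible. So $q$ is invertible.

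Let $a\in HW^*(K,Q)$. By (2.1),
$$c_Q\cdot a=a\cdot\Delta_Q(1_K)\quad\text{in }HW^*(Q,Q)\otimes HW^*(K,Q).$$
Apply $(\varphi\circ f)\otimes1$. The left side becomes $qa$. On the right side, each first tensor factor is a composite $Q\to K\to Q$, which $f$ kills because $fK=0$. Thus $qa=0$, and so $a=0$.

**Step 2: $\sigma=\sigma_{\mathcal F}+\sigma_{\mathcal Z}$, with summands coming from $HH_*(\mathcal F)$ and $HH_*(\mathcal Z)$.**

Take the quotient of the cyclic bar complex of $\mathcal A$ by those of $\mathcal F$ and $\mathcal Z$. It is spanned by cyclic words that visit both subcategories. Each such word has a letter in some $\mathcal A(K,Q)$ with $K\in\mathcal Z$ and $Q\in\mathcal F$, and this complex is acyclic by Step 1. The filtration by word length therefore has acyclic graded pieces. It is exhaustive and bounded below, so the quotient is acyclic.

**Step 3: $\mathcal F$ is empty.**

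Suppose $Q\in\mathcal F$. By Step 1, the target $\mathcal A(Q,-)\otimes_k\mathcal A(-,Q)$ of $\Delta_Q$ restricts to an acyclic bimodule over $\mathcal Z$. Hence $\kappa_Q(\sigma_{\mathcal Z})=0$, and (3.1) gives
$$1_Q=\kappa_Q(\sigma_{\mathcal F})=x\cdot1_Q,\qquad x=\mathcal{OC}(\sigma_{\mathcal F}).$$
By Lemma 3(ii), $x^N=0$ for some $N$. Then $1_Q=x^N\cdot1_Q=0$, contradicting $fQ\ne0$. ∎

## 5. Two remarks

**Integer coefficients.** As noted in [G3], the theorem also holds over $\mathbb Z$, with properness defined by perfect complexes. Non-degeneracy, retracts, properness and homological epimorphisms are all preserved by $-\otimes^{\mathbb L}_{\mathbb Z}\mathbb F_p$. Let $P$ be as in (a), or any object of $\mathcal D$ in (b). By the theorem over $\mathbb F_p$, the perfect complex $\mathcal D(P,P)$ becomes acyclic modulo every prime. It is therefore acyclic.

**A weaker hypothesis for (2) and (2′).** Let $X$ be any Liouville manifold, and let $L$ be an open Lagrangian with $\mathcal{OC}(\sigma)\cdot1_L=1_L$ for some Hochschild class $\sigma$. Choose $\mathcal A$ to support $\sigma$ and to contain the components of $L$. The proof of (a), applied to $\mathcal A\to\operatorname{Perf}\mathcal A$, shows that $L$ has no non-zero left or right proper summand. So these two parts need the open-closed map to hit the unit only after acting on $L$.
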